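\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{{\rm i}}
\newcommand{\x}{\mathfrak x}
\newcommand{\hx}{\widehat{\mathfrak x}}
\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\RN}{\mathcal R_N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{\bf Normal form coordinates for the Benjamin-Ono equation\\
from a finite dimensional implicit equation}
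\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
We give a short proof of the theorem of Kappeler and Montalto on canonical coordinates with
pseudo-differential expansions near the finite gap tori of the Benjamin-Ono equation, including the tame
estimates and the reversibility. The coordinates are obtained by restricting a first order Taylor polynomial
of the inverse Birkhoff map to a submanifold of finite codimension. No flow has to be analyzed, and the
transformed Hamiltonian is given by a closed formula. Our leading coefficient contains a correction which is
quadratic in the normal variable. The original statement has no such correction, and we show that it is false
without one.

\tableofcontents

\section{Introduction}\label{sec intro}

The purpose of this paper is a short proof of the main theorem of Kappeler and Montalto \cite{KM}. It concerns
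the Benjamin-Ono (BO) equation on $\T=\R/2\pi\Z$,
\begin{equation}\label{BO}
\partial_t u=\partial_x\nabla H^{bo}(u)\,,\qquad
H^{bo}(u):=\tfrac12\la |D|u,u\ra-\tfrac13\la u^3,1\ra\,,
\end{equation}
where $D=-\ii\partial_x$ and $\la u,w\ra=\frac1{2\pi}\int_0^{2\pi}uw\,dx$. The theorem provides coordinates
near the finite gap tori which simplify $H^{bo}$ and keep its pseudo-differential structure visible, as
required for the study of quasi-linear perturbations. One coefficient in its statement has to be corrected,
see Remark \ref{rem correction}.

We begin with the setting. Let $H^s_\C$ be the Sobolev space with norm
$\|u\|_s^2=\sum\la n\ra^{2s}|u_n|^2$, where $u=\sum u_ne_n$, $e_n=e^{\ii nx}$, and $\la n\ra=\max\{1,|n|\}$.
Its real valued elements form $H^s$, those which in addition have mean zero form $H^s_0$, and
$L^2_0:=H^0_0$. Negative powers of $\partial_x$ and $D$ annihilate constants. The symplectic form of
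\eqref{BO} is
$$
\Lambda(u,w):=\la u,\partial_x^{-1}w\ra\,.
$$
By \cite{GK,GKT2}, equation \eqref{BO} has real analytic Birkhoff coordinates $z_n=\overline{z_{-n}}$,
$n\neq0$ (see Appendix \ref{app Birkhoff}). In terms of the actions $I_n=|z_n|^2/n$, $n\geq1$, the Hamiltonian
and the moment $H^{mo}(u):=\frac12\la u,u\ra$ read
\begin{equation}\label{actions}
H^{bo}=\mathcal H^{bo}:=\sum_{n\geq1}n^2I_n-\sum_{n,k\geq1}\min\{n,k\}I_nI_k\,,\qquad
H^{mo}=\sum_{n\geq1}nI_n\,.
\end{equation}
The BO frequencies are $\omega^{bo}_{\pm n}:=\pm\partial_{I_n}\mathcal H^{bo}$.

Fix a finite, nonempty set $S_+$ of positive integers, and let $N_S:=\max S_+$ and
$S^\bot:=\{n\neq0:|n|\notin S_+\}$. We identify a sequence $z=(z_n)_{n\in S^\bot}$ with the function
$\sum z_ne_n$ and set
$$
h^s_\bot:=\{z\in H^s: z_n=0\ \ \forall n\notin S^\bot\}\,,\qquad
\M:=\T^{S_+}\times\R^{S_+}_{>0}\,,\qquad E_s:=\R^{S_+}\times\R^{S_+}\times h^s_\bot\,.
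$$
Points of $\M\times h^s_\bot$ are written $\x=(\theta,I,z)$ and tangent vectors
$\hx=(\widehat\theta,\widehat I,\widehat z)\in E_s$. After the substitution
$z_{\pm n}=\sqrt{nI_n}\,e^{\pm\ii\theta_n}$, $n\in S_+$, the inverse of the Birkhoff map becomes a map
$\Psi^{bo}:\M\times h^s_\bot\to H^s_0$. It is {\em canonical}, that is, it pulls $\Lambda$ back to
$$
\Lambda_0:=dI\wedge d\theta+\Lambda_\bot\,,\qquad
\Lambda_0(\hx,\hx')=\widehat I\cdot\widehat\theta'-\widehat\theta\cdot\widehat I'
+\Lambda(\widehat z,\widehat z')\,.
$$
The finite gap potentials under consideration and their phase factors are
$$
q(\theta,I):=\Psi^{bo}(\theta,I,0)\,,\qquad g_\infty(\theta,I):=e^{\ii\partial_x^{-1}q(\theta,I)}\,.
$$
Let $\Pi^\pm$ be the projector onto the modes $\pm n>N_S$ and $D_\pm^{-k}:=(\pm D)^{-k}\Pi^\pm$. For a complex
valued function $a$ we write $a^+:=a$ and $a^-:=\overline a$, and $T_a$ denotes the paraproduct
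\eqref{paraproduct}. Gradients and transposes refer to $\la\cdot,\cdot\ra$ and to the Euclidean product on
$\R^{S_+}$.

\begin{theorem}\label{thm 1}
Let $\mathcal K=\T^{S_+}\times\mathcal K_1$ with $\mathcal K_1\subset\R^{S_+}_{>0}$ compact and nonempty.
There are an open bounded neighbourhood $\V$ of $\mathcal K\times\{0\}$ in $\M\times h^0_\bot$, a canonical
map $\Psi:\V\to L^2_0$ with $\Psi(\theta,I,0)=q(\theta,I)$, and a real analytic map $\varphi:\V\to\T^{S_+}$
with $\varphi(\x)=\theta+O(\|z\|_0^2)$, with the following properties. For all integers $s\geq0$ and $N\geq1$,
$\Psi$ is a real analytic diffeomorphism of $\V^s:=\V\cap(\M\times h^s_\bot)$ onto an open subset of $H^s_0$,
and:
\begin{description}
\item[(AE1)] One has
$$
\Psi(\x)=q(\theta,I)+\sum_\pm\sum_{k=0}^Na_k^\pm(\x)D_\pm^{-k}z+\RN(\x;\Psi)\,,\qquad
a_0(\x)=-g_\infty(\varphi(\x),I)\,,
$$
where $a_k:\V\to H^s_\C$ and $\RN(\cdot\,;\Psi):\V^s\to H^{s+N+1}$ are real analytic and
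$\RN(\theta,I,0;\Psi)=0$.

\item[(AE2)] For $\x\in\V$, the transpose of $d\Psi(\x)$ is bounded from $H^1_0$ to $E_1$, and
$$
d\Psi(\x)^\top\widehat q=\Big(0,\,0,\,\sum_\pm\sum_{k=0}^N\Pi^\pm\big(b_k^\pm(\x)(\pm D)^{-k}\widehat q
+(\mathcal A_k(\x)\widehat q\,)^\pm D_\pm^{-k}z\big)\Big)+\RN(\x;d\Psi^\top)\widehat q\,.
$$
Here $b_0=\overline{a_0}$, and $b_k:\V\to H^s_\C$, $\mathcal A_k:\V\to\B(L^2_0,H^s_\C)$, and
$\RN(\cdot\,;d\Psi^\top):\V^s\to\B(H^s_0,E_{s+N+1})$ are real analytic.

\item[(AE3)] With $\Omega_n(I):=\omega_n^{bo}(I,0)/n$, one has on $\V^1$ and on $\V$, respectively,
$$
H^{bo}\circ\Psi=\mathcal H^{bo}(I,0)+\sum_{0<n\in S^\bot}\Omega_n(I)z_nz_{-n}+\mathcal P\,,\qquad
H^{mo}\circ\Psi=\sum_{n\in S_+}nI_n+\sum_{0<n\in S^\bot}z_nz_{-n}\,,
$$
where $\mathcal P:\V^1\to\R$ is real analytic and $\mathcal P=O(\|z\|_1\|z\|_0^2)$. Moreover,
$$
\nabla\mathcal P(\x)=\Big(0,\,0,\,\sum_\pm\sum_{k=0}^N\Pi^\pm T_{c_k^\pm(\x)}D_\pm^{-k}z\Big)
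+\RN(\x;\nabla\mathcal P)\,,
$$
where, with $\sigma_N:=2N+2$, the maps $c_k:\V^{s+\sigma_N}\to H^s_\C$ and
$\RN(\cdot\,;\nabla\mathcal P):\V^{s\vee\sigma_N}\to E_{s+N+1}$ are real analytic.
\end{description}
\end{theorem}

\begin{remark}\label{rem correction}
This is \cite[Theorem 1.1]{KM}, where $\Pi^\pm$ appear as partial Fourier transforms, {\em with one
correction}. In \cite{KM} the leading coefficients $a_0$, $b_0$ are stated with $\theta$ in place of
$\varphi(\x)$. We do not prove that version, because it is false by Proposition \ref{prop necessity} below.
The two coefficients differ by $O(\|z\|_0^2)$ in every $H^s_\C$. The construction of \cite{KM} also produces a
term of this size (the expansion in \cite[Theorem 3.1]{KM} starts at $k=0$), but the term is missing from the
final statement. All other assertions of \cite{KM} are obtained as stated or in sharper form. For instance,
the cubic remainder allowed there in $H^{mo}\circ\Psi$ vanishes for our map.
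\end{remark}

\begin{proposition}\label{prop necessity}
No map $\Psi$ satisfies the conclusions of Theorem \ref{thm 1} with $\varphi(\x)\equiv\theta$.
\end{proposition}

The coordinates respect the involutions $(S_{rev}u)(x):=u(-x)$ and
$\mathcal S_{rev}(\theta,I,z):=(-\theta,I,S_{rev}z)$.

\medskip\noindent
{\bf Addendum to Theorem \ref{thm 1}.}
{\em The set $\V$ and the functions $H^{bo}\circ\Psi$, $H^{mo}\circ\Psi$, $\mathcal P$ are invariant under
$\mathcal S_{rev}$, and
\begin{equation}\label{rev}
\begin{gathered}
\Psi(\mathcal S_{rev}\x)=S_{rev}\Psi(\x)\,,\qquad
d\Psi(\mathcal S_{rev}\x)^\top S_{rev}=\mathcal S_{rev}\,d\Psi(\x)^\top,\\
\nabla\mathcal P(\mathcal S_{rev}\x)=\mathcal S_{rev}\nabla\mathcal P(\x)\,.
\end{gathered}
\end{equation}
Each of these identities also holds for the corresponding remainder $\RN$. The coefficients $f=a_k,b_k,c_k$
satisfy $f(\mathcal S_{rev}\x)=S_{rev}\overline{f(\x)}$, and
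$\mathcal A_k(\mathcal S_{rev}\x)S_{rev}\widehat q=S_{rev}\overline{\mathcal A_k(\x)\widehat q}$.}

\medskip
The tame estimates are those of \cite[Theorem 1.2]{KM}, with lower norms on the right hand side of (Est2).
For $l\geq0$ we abbreviate $d^lf(\x)[\hx_1,\dots,\hx_l]$ to $d^lf$ and put
$$
\Gamma_\sigma:=\prod_{j=1}^l\|\hx_j\|_\sigma\,,\qquad
\Gamma_{s,\sigma}:=\|z\|_s\,\Gamma_\sigma+\sum_{j=1}^l\|\hx_j\|_s\prod_{i\neq j}\|\hx_i\|_\sigma\,.
$$

\begin{theorem}\label{thm 2}
For all integers $s,l\geq0$, $N\geq1$, and $0\leq k\leq N$, the following estimates hold on the domains
given in Theorem \ref{thm 1}.
\begin{description}
\item[(Est1)] $\|d^la_k\|_s\lesssim\Gamma_0$ and $\|d^l\RN(\cdot\,;\Psi)\|_{s+N+1}\lesssim\Gamma_{s,0}$.
\item[(Est2)] $\|d^lb_k\|_s\lesssim\Gamma_0$, \
$\|d^l\mathcal A_k\,\widehat q\|_s\lesssim\|\widehat q\|_0\Gamma_0$, and
$\|d^l\RN(\cdot\,;d\Psi^\top)\widehat q\|_{s+N+1}\lesssim
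\|\widehat q\|_s\Gamma_0+\|\widehat q\|_0\Gamma_{s,0}$.
\item[(Est3)] Let $\sigma=\sigma_N$ and $\|z\|_\sigma\leq1$. Then
$\|d^lc_k\|_s\lesssim\Gamma_{s+\sigma,\sigma}$ and
$$
\|d^l\RN(\cdot\,;\nabla\mathcal P)\|_{s+N+1}\lesssim
\begin{cases}
\|z\|_\sigma\|z\|_{s\vee\sigma}&\text{if }l=0\,,\\
\|z\|_\sigma\|\hx_1\|_{s\vee\sigma}+\|z\|_{s\vee\sigma}\|\hx_1\|_\sigma&\text{if }l=1\,,\\
\Gamma_{s\vee\sigma,\sigma}&\text{if }l\geq2\,.
\end{cases}
$$
\end{description}
\end{theorem}

\noindent
{\em Outline of the construction.}
The proof in \cite{KM}, like its predecessor \cite{KM1} for the KdV equation, follows a scheme of Kuksin
\cite{K} which builds on work of Krichever \cite{Kr}. One linearizes $\Psi^{bo}$ in $z$ and makes the result
canonical by composing it with the flow of a Moser-Weinstein vector field. Most of the work goes into a
parametrix for this flow, an expansion of its transposed differential, and the transport of each term of the
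Hamiltonian along it.

We linearize $\Psi^{bo}$ in $I$ as well as in $z$, and set
$$
\Psi(\theta,I,z):=q(\varphi,I)+v\,,\qquad v:=d\Psi^{bo}(\varphi,I,0)[0,\eta,z]\,,
$$
where $(\varphi,\eta)\in\T^{S_+}\times\R^{S_+}$ solves the $2|S_+|$ scalar equations
$$
\varphi-\tfrac12\Lambda(v,\partial_Iv)=\theta\,,\qquad \eta+\tfrac12\Lambda(v,\partial_\varphi v)=0\,.
$$
A short computation shows that $\Psi$ is exactly canonical. It is affine in $z$ apart from the finitely many
parameters $\varphi,\eta$. Hence it inherits its expansion from the linear operator
$d_z\Psi^{bo}(\varphi,I,0)$, and the tame estimates reduce to Leibniz' rule. The second equation also cancels
the unwanted quadratic terms of the Hamiltonian, which leaves
\begin{equation}\label{P}
\mathcal P=-\sum_{j,k\in S_+}\min\{j,k\}\,\eta_j\eta_k-\tfrac13\la v^3,1\ra\,.
\end{equation}

\smallskip\noindent
{\em Related work.}
The only results on \eqref{BO} that we quote are the properties of the Birkhoff map and the Lax operator in
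Theorem \ref{thm Birkhoff}. They are also the input of \cite{KM}. No result of \cite{KM} is used, but several
ideas are taken from there and from \cite{K}: to start from the linearized Birkhoff map, to compute the Hessian
of $H^{bo}$ from the linearized equation, and to paralinearize the cubic term. The computation in Lemma
\ref{lem W} is a condensed form of the one in \cite[Section 2]{KM}.

For a single torus, it is a standard device of KAM theory to make an angle dependent change of the normal
variables symplectic by shifting the actions. Compare \cite{K} and the coordinates of Berti and Bolle near an
isotropic torus \cite[Appendix C]{BB}. We apply it to all tori at once by taking old angles and new actions as
independent variables, as in the classical method of generating functions (see \cite{KW} for that method near
symplectic slow manifolds). Appendix \ref{app calculus} reproves special cases of Bony's calculus
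\cite{Bo,Me}. Leading order approximations of the Birkhoff map itself and of its differential are given in
\cite{GKT3} and, near $u=0$, in \cite{Hu}.

\smallskip\noindent
{\em Notations.}
$\B(X,Y)$ is the space of bounded linear operators and $s\vee\sigma:=\max\{s,\sigma\}$. For the purpose of
real analyticity, $H^s_\C$ is a real Hilbert space. Constants in $\lesssim$ may depend on $S_+$, $\mathcal K$,
the cut-off of the paraproduct, and the indices $s,N,l$.

\smallskip\noindent
{\em Organization.}
Section \ref{sec L} treats the linearized map, Section \ref{sec Psi} the map $\Psi$, and Section \ref{sec H}
the Hamiltonian. The proofs of the theorems are completed in Section \ref{sec proofs}. Appendices
\ref{app Birkhoff} and \ref{app calculus} contain the background. Proposition \ref{prop necessity}, on which
nothing else depends, is proved in Appendix \ref{app necessity}.

\section{The map $\Psi_L$}\label{sec L}

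Let $W(\varphi,I):=d_z\Psi^{bo}(\varphi,I,0)$. For $p=(\varphi,I,\eta)\in\M\times\R^{S_+}$ and
$z\in h^0_\bot$ define
\begin{equation}\label{def v}
v(p,z):=d\Psi^{bo}(\varphi,I,0)[0,\eta,z]=\eta\cdot\partial_Iq+Wz\,,\qquad
\Psi_L(p,z):=q(\varphi,I)+v(p,z)\,,
\end{equation}
$$
\alpha_j(p,z):=\tfrac12\Lambda(v,\partial_{\varphi_j}v)\,,\qquad
\beta_j(p,z):=\tfrac12\Lambda(v,\partial_{I_j}v)\,,\qquad j\in S_+\,.
$$
By Theorem \ref{thm Birkhoff}(ii), $q:\M\to H^s_0$ and $\Psi_L:\M\times\R^{S_+}\times h^s_\bot\to H^s_0$ are
real analytic for all $s\geq0$. The functions $\alpha_j,\beta_j$ are real analytic, and they are quadratic
forms in $(\eta,z)$.

\begin{lemma}\label{lem pullback}
$\Psi_L^*\Lambda=dI\wedge d(\varphi-\beta)+d(\eta+\alpha)\wedge d\varphi+\Lambda_\bot$.
\end{lemma}

\begin{proof}
As $\Lambda$ is bilinear and antisymmetric,
$$
(q+v)^*\Lambda=q^*\Lambda+d\big(\Lambda(v,dq)+\tfrac12\Lambda(v,dv)\big)\,.
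$$
Here $dq=d\Psi^{bo}[d\varphi,dI,0]$ and
$dv=\partial_\varphi v\cdot d\varphi+\partial_Iv\cdot dI+d\Psi^{bo}[0,d\eta,dz]$, with $d\Psi^{bo}$ taken at
$(\varphi,I,0)$. Since $\Psi^{bo}$ is canonical,
$$
q^*\Lambda=dI\wedge d\varphi\,,\qquad\Lambda(v,dq)=\eta\cdot d\varphi\,,\qquad
\tfrac12\Lambda(v,dv)=\alpha\cdot d\varphi+\beta\cdot dI+\tfrac12\Lambda(z,dz)\,.
$$
The differential of $\frac12\Lambda(z,dz)$ is $\Lambda_\bot$, and the formula follows.
\end{proof}

We now turn to the expansion of $W$, which we extend by zero to the modes $n\notin S^\bot$.

\begin{definition}\label{def classical}
A {\em smooth coefficient} is a map $p\mapsto a(p)$ which is real analytic with values in $H^s_\C$ for every
$s$. A family $A(p)$ of operators is {\em classical} if there are smooth coefficients $a_0,a_1,\dots$ such
that
\begin{equation}\label{classical}
p\mapsto A(p)-\sum_\pm\sum_{k=0}^Na_k^\pm(p)D_\pm^{-k}\in\B(H^s,H^{s+N+1})
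\end{equation}
is real analytic for all $N\geq0$ and $s\in\Z$. We call $a_0$ the leading coefficient.
\end{definition}

\begin{lemma}\label{lem W}
The family $W$ is classical, with leading coefficient $-g_\infty$.
\end{lemma}

\begin{proof}
We use the notation and the facts of Appendix \ref{app Birkhoff} at $u=q(\varphi,I)$. Each $We_n$ is a smooth
coefficient and $We_{-n}=\overline{We_n}$. The modes $|n|\leq N_S$ therefore contribute only to the remainder,
and it suffices to consider $n>N_S$. For these $n$ one has $\lambda_n=n$, $f_n=g_\infty e_n$, and
$\la f_n,1\ra=0$. In particular,
$$
1=\sum_{\ell=0}^{N_S}\psi_\ell\,,\qquad\psi_\ell:=\la1,\overline{f_\ell}\ra f_\ell\,.
$$
The $\psi_\ell$ are smooth coefficients, by induction on $s$ in the equation
$Df_\ell=\lambda_\ell f_\ell+\Pi(qf_\ell)$.

The function $w_n:=\sum_\ell(\lambda_\ell-n)^{-1}\psi_\ell$ is orthogonal to $f_n$ and solves $(L_q-n)w_n=1$.
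Differentiating $L_uf_n=\lambda_nf_n$ at $q$ in a direction $\widehat u$ gives
$(L_q-n)\delta f_n=\Pi(\widehat uf_n)+\delta\lambda_nf_n$. Since $L_q$ is self-adjoint,
$$
\la\delta f_n,1\ra=\la(L_q-n)\delta f_n,\overline{w_n}\ra=\la\widehat u,f_n\overline{w_n}\ra\,.
$$
Thus $\nabla z_{-n}=\sqrt{n/\kappa_n}\,f_n\overline{w_n}$ up to an additive constant. Inserting this and
\eqref{kappa} into \eqref{columns}, we get
\begin{equation}\label{Wn}
We_n=-\sum_{\ell=0}^{N_S}m_\ell(I,\tfrac1n)
\Big(g_\infty\overline{\psi_\ell}+\frac1nD(g_\infty\overline{\psi_\ell})\Big)e_n\,,
\end{equation}
$$
m_\ell(I,t):=\frac{\sqrt{1-\lambda_0t}}{1-\lambda_\ell t}
\prod_{j\in S_+}\Big(1+\frac{I_jt}{1-\lambda_jt}\Big)^{-1/2}.
$$
The eigenvalues $\lambda_0,\dots,\lambda_{N_S}$ are affine functions of $I$ and at most $N_S$. So $m_\ell$ is
real analytic near $\R^{S_+}_{>0}\times[0,\frac1{N_S+1}]$, and by Taylor's formula
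$m_\ell=1+\sum_{k=1}^Nm_{\ell k}(I)t^k+t^{N+1}\widetilde m_\ell(I,t)$ with $\widetilde m_\ell$ analytic
there. As the interval is compact, $I\mapsto(\widetilde m_\ell(I,\frac1n))_{n>N_S}$ is real analytic with
values in the bounded sequences. Since $n^{-k}e_n=D_+^{-k}e_n$, formula \eqref{Wn} yields \eqref{classical}.
The leading coefficient is $-g_\infty\sum_\ell\overline{\psi_\ell}=-g_\infty$.
\end{proof}

\section{The map $\Psi$}\label{sec Psi}

We use the inverse function theorem in the following form. If a real analytic map is injective on a compact set
and has an invertible differential at each point of it, then it is a diffeomorphism near this set.

Let $G(p,z):=(\varphi-\beta,\,I,\,\eta+\alpha)$. The map $(p,z)\mapsto(G(p,z),z)$ of
$\M\times\R^{S_+}\times h^0_\bot$ into itself differs from the identity by terms quadratic in $(\eta,z)$. Hence
it has a real analytic inverse near $\mathcal K\times\{0\}\times\{0\}$. Consequently the equation
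\begin{equation}\label{implicit}
G(p,z)=(\theta,I,0)
\end{equation}
has a locally unique, real analytic solution
\begin{equation}\label{p}
p(\x)=(\varphi(\x),I,\eta(\x))=(\theta,I,0)+O(\|z\|_0^2)
\end{equation}
on $\V:=\{\x:{\rm dist}(I,\mathcal K_1)<\delta,\ \|z\|_0<\delta\}$, if $0<\delta<1$ is small. We define
$$
\Psi(\x):=\Psi_L(p(\x),z)\,.
$$

\begin{proposition}\label{prop diffeo}
The map $\Psi$ is canonical and $\Psi(\theta,I,0)=q(\theta,I)$. If $\delta$ is small, then for every $s\geq0$
it is a real analytic diffeomorphism of $\V^s$ onto an open subset of $H^s_0$.
\end{proposition}

\begin{proof}
Substituting $\varphi-\beta=\theta$ and $\eta+\alpha=0$ into Lemma \ref{lem pullback} gives
$\Psi^*\Lambda=\Lambda_0$. By \eqref{p}, $\Psi$ and $\Psi^{bo}$ agree to first order along $z=0$. So
$\Psi:\V\to L^2_0$ is a diffeomorphism onto an open set for small $\delta$. For any $s\geq0$,
$\Psi:\V^s\to H^s_0$ is then real analytic and injective. Its differential
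\begin{equation}\label{dPsi}
d\Psi(\x)\hx=W\widehat z+\sum_j\partial_{p_j}\Psi_L\;dp_j(\x)[\hx]
\end{equation}
is injective and differs from the isomorphism $d\Psi^{bo}(\varphi,I,0):E_s\to H^s_0$ by a bounded operator of
finite rank. By the Fredholm alternative it is invertible.
\end{proof}

The following notion takes care of analyticity and tame estimates at the same time. A map from $\V^\sigma$ to
a Banach space is {\em $\sigma$-regular} if it is real analytic and if it and each of its derivatives are
bounded on $\V^\sigma\cap\{\|z\|_\sigma\leq1\}$. After decreasing $\delta$ a last time, we have three rules.
\begin{description}
\item[(R1)] Sums and bounded multilinear expressions of $\sigma$-regular maps are $\sigma$-regular, and
$0$-regular maps are $\sigma$-regular for all $\sigma\geq0$.
\item[(R2)] A $\sigma$-regular map which is $O(\|z\|_\sigma^m)$ can be written as $M(\x)[z,\dots,z]$, where
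$M$ is $\sigma$-regular with values in the bounded $m$-linear maps on $h^\sigma_\bot$.
\item[(R3)] The matrix $(\partial_pG)^{-1}$ at $(p(\x),z)$ is $0$-regular. So is $f(p(\x))$, for every real
analytic map $f$ from $\M\times\R^{S_+}$ to a Banach space.
\end{description}
Rule (R1) is clear, and (R2) is Taylor's formula in $z$ with integral remainder. For (R3), note that the
inverse of $(p,z)\mapsto(G,z)$ has a bounded holomorphic extension near the compact set
$\mathcal K\times\{0\}\times\{0\}$. By Cauchy's estimate, each of its derivatives is bounded on one smaller
neighbourhood. For small $\delta$, $p(\V)$ is also relatively compact, and the chain rule applies.

From now on $\V$ is fixed, and functions of $p$ are evaluated at $p(\x)$. The integers $s\geq0$ and $N\geq1$
are arbitrary.

\begin{lemma}\label{lem grad p}
The gradient of each component $p_j$ of $p(\x)$ has the form
\begin{equation}\label{grad p}
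\nabla p_j(\x)=\Big(0,\,0,\,\sum_\pm\sum_{k=1}^N\Pi^\pm\gamma_{jk}^\pm(\x)D_\pm^{-k}z\Big)
+r_j(\x)+R_j(\x)z\,,
\end{equation}
where $\gamma_{jk}$, $r_j$, $R_j$ are $0$-regular with values in $H^s_\C$, $E_{s+N+1}$, and
$\B(h^s_\bot,E_{s+N+1})$.
\end{lemma}

\begin{proof}
By \eqref{implicit},
$dp[\hx]=(\partial_pG)^{-1}\big((\widehat\theta,\widehat I,0)-d_zG[\widehat z]\big)$. So $\nabla p_j$ is a
linear combination, with $0$-regular scalar coefficients, of constant vectors in
$\R^{S_+}\times\R^{S_+}\times\{0\}$ and of the vectors $(0,0,\nabla_z\alpha_i)$, $(0,0,\nabla_z\beta_i)$. Let
$\partial$ stand for $\partial_{\varphi_i}$ or $\partial_{I_i}$. By \eqref{def v},
$$
\nabla_z\Lambda(v,\partial v)=W^\top\partial_x^{-1}\partial v-(\partial W)^\top\partial_x^{-1}v
=f(p)+A(p)z\,,\qquad A:=W^\top\partial_x^{-1}\partial W-(\partial W)^\top\partial_x^{-1}W\,.
$$
The operator $\partial_x^{-1}$ is classical with leading coefficient zero. By Lemma \ref{lem W} and Corollary
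\ref{cor calculus}(i), the same holds for $A$, and $f$ is a smooth coefficient. Now apply (R1) and (R3).
\end{proof}

\begin{proposition}\label{prop expansions}
The expansions {\rm(AE1)} and {\rm(AE2)} hold with $0$-regular $a_k$, $b_k$, $\mathcal A_k$ and with
$$
\RN(\x;\Psi)=R(\x)z\,,\qquad\RN(\x;d\Psi^\top)\widehat q=R'(\x)\widehat q+R''(\x)[\widehat q,z]\,.
$$
Here $R$, $R'$, $R''$ are $0$-regular with values in $\B(h^s_\bot,H^{s+N+1})$, $\B(H^s_0,E_{s+N+1})$, and the
bounded bilinear maps $L^2_0\times h^s_\bot\to E_{s+N+1}$.
\end{proposition}

\begin{proof}
Write
$$
\Psi(\x)=q(\theta,I)+Wz+\big(q(\varphi,I)-q(\theta,I)+\eta\cdot\partial_Iq(\varphi,I)\big)\,.
$$
The bracket is $0$-regular with values in $H^{s+N+1}$ and vanishes at $z=0$. So (AE1) follows from Lemma
\ref{lem W}, (R2), and (R3). Next, by \eqref{dPsi},
$$
d\Psi(\x)^\top\widehat q=(0,0,W^\top\widehat q\,)+\sum_j\la\partial_{p_j}\Psi_L,\widehat q\,\ra\,\nabla p_j\,.
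$$
By Corollary \ref{cor calculus}(i), $W^\top$ is classical with leading coefficient $-\overline{g_\infty}$. Its
expansion provides the $b_k$ and a contribution to $R'$. The maps $\partial_{p_j}\Psi_L$ are $0$-regular with
values in $L^2_0$, so \eqref{grad p} provides the remaining terms, with $\mathcal A_0=0$ and
$\mathcal A_k\widehat q=\sum_j\la\partial_{p_j}\Psi_L,\widehat q\,\ra\gamma_{jk}$. Finally, \eqref{grad p}
with $s=0$ shows that $\nabla p_j(\x)\in E_1$. Hence $d\Psi(\x)^\top\in\B(H^1_0,E_1)$ for every $\x\in\V$.
\end{proof}

\section{The transformed BO Hamiltonian}\label{sec H}

\begin{proposition}\label{prop H}
The formulas for $H^{bo}\circ\Psi$ and $H^{mo}\circ\Psi$ in {\rm(AE3)} hold with $\mathcal P$ given by
\eqref{P}. In particular, $\mathcal P$ is real analytic on $\V^1$ and $\mathcal P=O(\|z\|_1\|z\|_0^2)$.
\end{proposition}

\begin{proof}
Let $K$ be $H^{bo}$ or $H^{mo}$, and let $\omega_n$ be $\omega_n^{bo}$ or $n$, respectively. Put
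$\omega:=(\omega_n)_{n\in S_+}$. By \eqref{actions}, the Hamiltonian vector field of $K\circ\Psi^{bo}$ is the
real analytic map
$$
Y:\M\times h^2_\bot\to E_0\,,\qquad Y=\big(\omega,\,0,\,(\ii\omega_nz_n)_{n\in S^\bot}\big)\,,
$$
in the sense that $d(K\circ\Psi^{bo})=\Lambda_0(\,\cdot\,,Y)$. As $\Psi^{bo}$ is a canonical diffeomorphism,
\begin{equation}\label{vector field}
dK(\Psi^{bo})[w]=\Lambda\big(w,d\Psi^{bo}[Y]\big)\quad\text{on }\M\times h^2_\bot\,,\qquad
\forall\,w\in H^2_0\,.
\end{equation}
Let $\xi=(0,\eta,z)\in E_2$. At the point $(\varphi,I,0)$ one has $Y=(\omega,0,0)$ and
$dY[\xi]=(\partial_I\omega\,\eta,\,0,\,(\ii\omega_nz_n)_n)$, because the normal actions are quadratic in $z$.
Differentiate \eqref{vector field} at this point in the direction $\xi$, and then take
$w=v=d\Psi^{bo}[\xi]$. This gives
$$
d^2K(q)[v,v]=\Lambda(v,\omega\cdot\partial_\varphi v)+\Lambda_0(\xi,dY[\xi])
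=2\,\omega\cdot\alpha+\eta\cdot\partial_I\omega\,\eta+\sum_{n\in S^\bot}\frac{\omega_n}nz_nz_{-n}\,,
$$
with the frequencies evaluated at the actions $(I,0)$. Also $dK(q)[v]=\omega\cdot\eta$. Therefore
$$
dK(q)[v]+\tfrac12d^2K(q)[v,v]
=\omega\cdot(\eta+\alpha)+\tfrac12\eta\cdot\partial_I\omega\,\eta
+\sum_{0<n\in S^\bot}\frac{\omega_n}nz_nz_{-n}\,.
$$
By density this holds for $z\in h^1_\bot$, and for $z\in h^0_\bot$ if $K=H^{mo}$. At $p=p(\x)$ the term
$\omega\cdot(\eta+\alpha)$ vanishes by \eqref{implicit}. The value $K(q)$ is given by \eqref{actions} and
depends on $I$ only. For $H^{mo}$ one has $\partial_I\omega=0$, and the Taylor expansion of $K(q+v)$ has no
further term. For $H^{bo}$ one has $\partial_{I_k}\omega_j=-2\min\{j,k\}$, and the only further term is
$-\frac13\la v^3,1\ra$. This proves the formulas. The bound on $\mathcal P$ follows from
$|\eta|\lesssim\|z\|_0^2$ and $\|v\|_s\lesssim\|z\|_s$.
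\end{proof}

\begin{proposition}\label{prop grad P}
Let $\sigma=2N+2$. The expansion of $\nabla\mathcal P$ in {\rm(AE3)} holds with
\begin{equation}\label{structure}
c_k(\x)=M_k(\x)z\,,\qquad\RN(\x;\nabla\mathcal P)=Q(\x)[z,z]\,,
\end{equation}
where $M_k$ and $Q$ are $\sigma$-regular with values in $\B(h^{s+\sigma}_\bot,H^s_\C)$ and in the bounded
bilinear maps $h^\sigma_\bot\times h^{s\vee\sigma}_\bot\to E_{s+N+1}$.
\end{proposition}

\begin{proof}
Denote by $P(p,z)$ the right hand side of \eqref{P}, with $p$ and $z$ as independent variables. Then
$$
\nabla\mathcal P=-\big(0,0,W^\top(v^2)\big)+\sum_j\partial_{p_j}P\;\nabla p_j\,.
$$
By \eqref{p}, the map $\rho:=\eta\cdot\partial_Iq$ is $0$-regular and $O(\|z\|_0^2)$ in every Sobolev space.
By (R2), $v=Wz+\rho=V(\x)z$, where $V$ is $0$-regular with values in $\B(h^r_\bot,H^r)$ for every $r\geq0$.

We split
$$
W^\top(v^2)=2W^\top T_vWz+2W^\top T_v\rho+W^\top(v^2-2T_vv)\,.
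$$
Corollary \ref{cor calculus}(ii), with $w=Vz$, expands the first term with coefficients and remainder of the
form \eqref{structure}. The other two terms are of the form $Q(\x)[z,z]$. For the second this follows from
\eqref{T bounded} and (R2), and for the third from Lemma \ref{lem calculus}(ii) with $w=u=Vz$.

The scalar $\partial_{p_j}P$ is the sum of a linear function of $\eta$ and of $-\la v^2,\partial_{p_j}v\ra$.
It is thus $\sigma$-regular and $O(\|z\|_\sigma^2)$. By (R2) it can be written both as $\mu(\x)[z]$ and as
$\mu'(\x)[z,z]$ with $\sigma$-regular $\mu,\mu'$. In \eqref{grad p} we may replace $\gamma_{jk}^\pm$ by
$T_{\gamma_{jk}^\pm}$ at the cost of changing $R_j$, by Lemma \ref{lem calculus}(iii) with $w=1$. Hence
$\partial_{p_j}P\,\nabla p_j$ has the coefficients $\mu[z]\gamma_{jk}$ and the remainder
$\mu'[z,z]r_j+\mu[z]R_jz$, which are of the form \eqref{structure}.
\end{proof}

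\section{Proofs of Theorem \ref{thm 1} and Theorem \ref{thm 2}}\label{sec proofs}

{\em Proof of Theorem \ref{thm 1}.}
Combine \eqref{p} with Propositions \ref{prop diffeo}, \ref{prop expansions}, \ref{prop H}, and
\ref{prop grad P}. Each coefficient and remainder is a regular map, or a regular map applied to $z$ or
$(z,z)$. It is therefore real analytic on the stated domain. \hfill$\square$

\medskip\noindent
{\em Proof of Theorem \ref{thm 2}.}
The bounds for $a_k$, $b_k$, $\mathcal A_k$, and $R'$ restate that these maps are $0$-regular. If $M$ is
$\sigma$-regular with values in $\B(h^r_\bot,X)$, $r\geq\sigma$, then by Leibniz' rule
$$
d^l(Mz)=(d^lM)z+\sum_{j=1}^ld^{l-1}M[(\hx_i)_{i\neq j}]\,\widehat z_j\,,\qquad\text{so}\qquad
\|d^l(Mz)\|_X\lesssim\Gamma_{r,\sigma}\quad\text{for }\|z\|_\sigma\leq1\,.
$$
This covers $Rz$, $R''[\widehat q,z]$, and $M_kz$. Likewise, $d^l(Q[z,z])$ is a sum of terms in which each of
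the two slots carries $z$ or one of the $\widehat z_j$, and the other directions differentiate $Q$. Estimate
the second slot in $h^{s\vee\sigma}_\bot$ and all other arguments in the norm $\|\cdot\|_\sigma$. As
$\|z\|_\sigma\leq1$, this gives the three cases of (Est3). \hfill$\square$

\medskip\noindent
{\em Proof of the Addendum.}
By Theorem \ref{thm Birkhoff}(iv), the involution $(\varphi,I,\eta,z)\mapsto(-\varphi,I,\eta,S_{rev}z)$ turns
$q$ and $v$ into $S_{rev}q$ and $S_{rev}v$. Since $S_{rev}^*\Lambda=-\Lambda$, it preserves $\alpha$ and
changes the sign of $\beta$. Uniqueness in \eqref{implicit} gives
$p(\mathcal S_{rev}\x)=(-\varphi(\x),I,\eta(\x))$, hence $\Psi\circ\mathcal S_{rev}=S_{rev}\circ\Psi$. As
$H^{bo}$ and $H^{mo}$ are invariant under $S_{rev}$, the stated invariances and \eqref{rev} follow.

Conjugation by $S_{rev}$ exchanges $\Pi^+$ with $\Pi^-$ and $D$ with $-D$, and it turns $T_a$ into
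$T_{S_{rev}a}$. Thus \eqref{rev} transforms each of the three expansions into a second one with the same
properties. In it, $a_k(\x)$ is replaced by $S_{rev}\overline{a_k(\mathcal S_{rev}\x)}$, and correspondingly
for the other terms. The coefficients $a_0$, $b_0$ are unchanged, because
$g_\infty(-\varphi,I)=S_{rev}\overline{g_\infty(\varphi,I)}$. The average of the two expansions has the
required symmetries. \hfill$\square$

\appendix

\section{Lax operator and Birkhoff map}\label{app Birkhoff}

Let $\Pi$ be the projector onto the modes $n\geq0$. For $u\in L^2_0$, the operator $L_uf:=Df-\Pi(uf)$ is
self-adjoint on $\Pi H^0_\C$. It has simple eigenvalues $\lambda_0<\lambda_1<\cdots$ and an orthonormal basis
of eigenfunctions $f_n$, normalized by $\la f_0,1\ra>0$ and $\la f_n,\overline{e_1f_{n-1}}\ra>0$
\cite[Section 2]{GK}.

\begin{theorem}[G\'erard-Kappeler, G\'erard-Kappeler-Topalov]\label{thm Birkhoff}
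\
\begin{itemize}
\item[(i)] The numbers $I_n:=\lambda_n-\lambda_{n-1}-1$, $n\geq1$, are nonnegative, and
$\lambda_n=n-\sum_{k>n}I_k$ for $n\geq0$. The quantities $\lambda_n$, $f_n\in H^1_\C$, and
\begin{equation}\label{kappa}
\kappa_n:=\frac1{\lambda_n-\lambda_0}\prod_{1\leq j\neq n}\Big(1-\frac{I_j}{\lambda_j-\lambda_n}\Big)>0\,,
\qquad n\geq1\,,
\end{equation}
are real analytic in $u\in L^2_0$. The Birkhoff coordinates $z_{-n}:=\sqrt{n/\kappa_n}\,\la f_n,1\ra$ and
$z_n:=\overline{z_{-n}}$, $n\geq1$, satisfy $|z_n|^2=nI_n$.
\item[(ii)] For $s\geq0$, the map $\Phi:u\mapsto\sum_{n\neq0}z_n(u)e_n$ is a real analytic diffeomorphism of
$H^s_0$.
\item[(iii)] One has $\nabla z_n\in H^1_\C$ and $\la\partial_x\nabla z_{-n},\nabla z_m\ra=\ii n\,\delta_{nm}$
for $n,m\neq0$.
\item[(iv)] The identities \eqref{actions} hold on $H^1_0$, and $\Phi\circ S_{rev}=S_{rev}\circ\Phi$.
\item[(v)] If $I_n(u)=0$ for all $n>n_0$, then $f_n=e^{\ii\partial_x^{-1}u}e_n$ for all $n\geq n_0$.
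\end{itemize}
\end{theorem}

Items (i), (iii), (iv) are proved in \cite{GK}, and (ii) is \cite[Theorem 1.1]{GKT2}. For (v) see
\cite{GK,GKT1} and the summary in \cite[Section 1]{GKT2}.

Item (iii) says that $d\Phi[\partial_x\nabla z_{-n}]=\ii n\,e_n$, that is,
\begin{equation}\label{columns}
(d\Phi)^{-1}e_n=\tfrac1nD\nabla z_{-n}\,.
\end{equation}
Hence $\Lambda(\widehat u,(d\Phi)^{-1}e_n)=\frac1{\ii n}dz_{-n}[\widehat u]=\Lambda(d\Phi[\widehat u],e_n)$,
so $\Phi$ preserves $\Lambda$. The substitution $z_{\pm n}=\sqrt{nI_n}\,e^{\pm\ii\theta_n}$, $n\in S_+$, turns
$\Lambda$ into $\Lambda_0$. Thus $\Psi^{bo}$ is canonical.

\section{Pseudo-differential and para-differential calculus}\label{app calculus}

Fix $0<\varepsilon_1<\varepsilon_2<1$ and any bounded even function $\chi:\R^2\to\R$ such that
$\chi(\ell,n)=1$ for $|\ell|\leq\varepsilon_1(1+|n|)$ and $\chi(\ell,n)=0$ for
$|\ell|\geq\varepsilon_2(1+|n|)$. The paraproduct is
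\begin{equation}\label{paraproduct}
T_wu:=\sum_{\ell,n}\chi(\ell,n)\,w_\ell u_n\,e_{\ell+n}\,.
\end{equation}
Note that $T_1={\rm Id}$. On the support of $\chi$ one has $\la\ell+n\ra\lesssim\la n\ra$, so Young's
inequality gives
\begin{equation}\label{T bounded}
\|T_wu\|_s\lesssim\|w\|_1\|u\|_s\,,\qquad s\geq0\,.
\end{equation}

\begin{lemma}\label{lem calculus}
Let $0\leq k\leq N$. The following operators map $H^s_\C$ to $H^{s+N+1}_\C$.
\begin{itemize}
\item[(i)] For $s\in\Z$, with norm $\lesssim\|a\|_{|s|+2N+3}$: \
$D_\pm^{-k}\circ a-\sum_{j=0}^{N-k}\binom{-k}j\big((\pm D)^ja\big)D_\pm^{-k-j}$.
\item[(ii)] For $s\geq0$, with norm $\lesssim\|w\|_{N+2}$:
$$
D_\pm^{-k}T_w-\sum_{j=0}^{N-k}\binom{-k}jT_{(\pm D)^jw}D_\pm^{-k-j}\qquad\text{and}\qquad
u\mapsto wu-T_wu-T_uw\,.
$$
\item[(iii)] For $s\geq0$, with norm $\lesssim\|a\|_{s+2N+3}\|w\|_{N+2}$: \
$aT_w-T_{aw}$ \ and \ $T_w\circ a-T_{aw}$.
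\end{itemize}
\end{lemma}

\begin{proof}
By complex conjugation it suffices to treat the sign $+$. Each of the five operators has the form
$u\mapsto\sum m(\ell,\ell',n)\,a_\ell w_{\ell'}u_n\,e_{\ell+\ell'+n}$, where $w=1$, $\ell'=0$ in (i), and
$a=1$, $\ell=0$ in (ii). Let $\mu_k(n):=n^{-k}$ for $n>N_S$ and $\mu_k(n):=0$ otherwise, and put
$$
r(\ell,n):=\mu_k(n+\ell)-\sum_{j=0}^{N-k}\binom{-k}j\ell^j\mu_{k+j}(n)\,.
$$
In the order listed, the multipliers $m$ are
$$
r(\ell,n)\,,\qquad\chi(\ell',n)r(\ell',n)\,,\qquad1-\chi(\ell',n)-\chi(n,\ell')\,,
$$
$$
\chi(\ell',n)-\chi(\ell+\ell',n)\,,\qquad\chi(\ell',\ell+n)-\chi(\ell+\ell',n)\,.
$$
One has $|r(\ell,n)|\lesssim(\la\ell\ra/\la n\ra)^{N+1}$. For $|n|>2\max\{|\ell|,N_S\}$ this is Taylor's
formula. Otherwise $\la n\ra\lesssim\la\ell\ra$, and each term of $r$ obeys the bound. The last three
multipliers are bounded and vanish when $\la\ell\ra\la\ell'\ra/\la n\ra$ is small. So in all cases
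$|m|\lesssim(\la\ell\ra\la\ell'\ra/\la n\ra)^{N+1}$. Moreover, $m$ vanishes unless
$\la\ell'\ra\lesssim\la\ell\ra\la n\ra$. Using Peetre's inequality in case (i), we conclude that
$$
\la\ell+\ell'+n\ra^{s+N+1}|m|\lesssim\la\ell\ra^{|s|+2N+2}\la\ell'\ra^{N+1}\la n\ra^s\,.
$$
The lemma follows from Young's inequality and $\sum_\ell\la\ell\ra^t|a_\ell|\lesssim\|a\|_{t+1}$.
\end{proof}

\begin{corollary}\label{cor calculus}
Let $A$, $B$ be classical families with leading coefficients $a_0$, $b_0$.
\begin{itemize}
\item[(i)] The families $\partial_{p_j}A$, $AB$, $A^\top$ are classical, with leading coefficients
$\partial_{p_j}a_0$, $a_0b_0$, $\overline{a_0}$. In \eqref{classical} one may replace $a_k^\pm D_\pm^{-k}$ by
$\Pi^\pm a_k^\pm D_\pm^{-k}$ or by $\Pi^\pm a_k^\pm(\pm D)^{-k}$.
\item[(ii)] For $N\geq1$, $s\geq0$, $w\in H^{2N+2}$, and $u\in H^s$,
$$
AT_wBu=\sum_\pm\sum_{k=0}^N\Pi^\pm T_{(C_kw)^\pm}D_\pm^{-k}u+R(p)[w,u]\,.
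$$
Here $C_k$ is a differential operator of order at most $k$ with smooth coefficients, and $R$ is real analytic
with values in the bounded bilinear maps $H^{2N+2}\times H^s\to H^{s+N+1}$.
\end{itemize}
\end{corollary}

\begin{proof}
The errors in Lemma \ref{lem calculus} are bounded multilinear functions of $a$ and $w$. So they depend
analytically on $p$ whenever $a$ and $w$ do.

(i) For $\partial_{p_j}A$, differentiate \eqref{classical}. Up to remainders, $AB$ is a sum of terms
$aD_\pm^{-k}\circ b\,D_{\pm'}^{-k'}$, and $A^\top$ is the sum of the terms
$D_\pm^{-k}\circ\overline{a_k^\pm}$. Move the functions to the left by Lemma \ref{lem calculus}(i) and use
$\Pi^+\Pi^-=0$. The case $k=0$ of that lemma says that $\Pi^\pm$ commutes with a smooth coefficient up to an
operator which is smoothing of every order. This gives the last assertion.

(ii) By (i) and \eqref{T bounded}, it suffices to consider
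$\Pi^\pm aD_\pm^{-k}\circ T_w\circ b\,D_{\pm'}^{-k'}$ with $k,k'\leq N$. By Lemma
\ref{lem calculus}(ii), (iii), we first replace $T_w\circ b$ by $T_{bw}$, then move $D_\pm^{-k}$ to the right,
and finally absorb $a$ into the paraproducts. As $w$ is differentiated at most $N$ times, all errors are
controlled by $\|w\|_{2N+2}$. The result is zero if the two signs differ, and otherwise it is
$\sum_{j\leq N-k}\binom{-k}j\Pi^\pm T_{a(\pm D)^j(bw)}D_\pm^{-k-j-k'}$. The terms with $k+j+k'>N$ belong to
the remainder by \eqref{T bounded}.
\end{proof}

\section{Necessity of the correction}\label{app necessity}

In this appendix we prove Proposition \ref{prop necessity}. Suppose that $\Psi$ is as in Theorem \ref{thm 1}
with $\varphi\equiv\theta$. Of the three expansions we use only (AE1) with $N=1$. We will test the identity
$\Psi^*\Lambda=\Lambda_0$ on two wave packets of high frequency.

Fix $(\theta,I)\in\mathcal K$, and let $A$, $B$, $C$ be the first three derivatives of $\Psi$ with respect to
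$z$ at $z=0$. Write $A=A_0+A_1$ with $A_0:=-\sum_\pm g_\infty^\pm\Pi^\pm$. By (AE1), $A_1$ and its derivatives
in $(\theta,I)$ are bounded from $h^0_\bot$ to $H^1$. Since $a_0$ is independent of $z$, the map
$B:h^0_\bot\times h^0_\bot\to H^1$ is bounded as well.

Let $\mathcal T\neq\{0\}$ be the range of $dq(\theta,I)$. As $d\Psi:E_s\to H^s_0$ is a symplectic isomorphism,
$\Lambda$ is nondegenerate on $\mathcal T$, and $H^s_0=\mathcal T\oplus Ah^s_\bot$ is a $\Lambda$-orthogonal
splitting for every $s\geq0$. Define $\pi:H^0\to\mathcal T$ by $\Lambda(t,\pi f)=\Lambda(t,f)$ for all
$t\in\mathcal T$. If $\partial_xf=t+Ar$ with $t\in\mathcal T$, then $\la Ay,f\ra=\Lambda(y,r)$. By duality,
$$
\|Ay\|_{-s}\lesssim\|y\|_{-s}\,,\qquad s\geq1\,.
$$
We use this bound and $|\Lambda(f,f')|\leq\|f\|_s\|f'\|_{-s-1}$ without further mention. For $f,f'$ in a
bounded subset of $C^\infty(\T,\C)$, integration by parts gives
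\begin{equation}\label{packets}
\Lambda\big(2\,{\rm Re}(fe_n),\,2\,{\rm Re}(f'e_n)\big)=\tfrac2n\,{\rm Im}\la\overline f,f'\ra+O(n^{-2})\,.
\end{equation}
Fix trigonometric polynomials $w,w'$. For a large integer $k$ let
$$
y:=2\,{\rm Re}(we_n)\,,\qquad y':=2\,{\rm Re}(w'e_m)\,,\qquad n\in\{k,2k\}\,,\quad m\in\{3k,4k\}\,.
$$
Then $y,y'\in h^s_\bot$ have norm $O(k^s)$ for every $s\in\Z$. Put
$F(\tau,\tau'):=\Psi(\theta,I,\tau y+\tau'y')$. The function $\Lambda(\partial_\tau F,\partial_{\tau'}F)$ is
constant. Applying $\partial_\tau\partial_{\tau'}$ at the origin yields
\begin{equation}\label{quartic}
\Lambda(B[y,y],B[y',y'])+\Lambda(Ay,C[y,y',y'])-\Lambda(Ay',C[y',y,y])=0\,.
\end{equation}

\smallskip\noindent
{\em The term with $B$.}
Let $\partial$ be a derivative in $(\theta,I)$. Differentiate $\Lambda(\partial\Psi,d_z\Psi[y])=0$ in the
direction $y$. By \eqref{packets} and $\partial g_\infty=\ii(\partial_x^{-1}\partial q)g_\infty$, we get
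$$
\Lambda(\partial q,B[y,y])=\Lambda(Ay,\partial A\,y)=\Lambda(A_0y,\partial A_0\,y)+O(k^{-2})
=-\tfrac2n\Lambda(\partial q,|w|^2)+O(k^{-2})\,.
$$
Thus $B[y,y]=t+Ar$ with $t=-\frac2n\pi(|w|^2)+O(k^{-2})\in\mathcal T$ and $\|r\|_1\lesssim1$. Next,
differentiate $\Lambda(d_z\Psi[\widehat z],d_z\Psi[y])=\Lambda(\widehat z,y)$ in the direction $y$. This gives
$$
|\Lambda(\widehat z,r)|=|\Lambda(B[\widehat z,y],Ay)|\leq\|B[\widehat z,y]\|_1\|Ay\|_{-2}
\lesssim k^{-2}\|\widehat z\|_0\,.
$$
So $\|r\|_{-1}\lesssim k^{-2}$ and, by interpolation, $\|r\|_0\lesssim k^{-1}$. The same applies to $y'$. Hence
$$
\Lambda(B[y,y],B[y',y'])=\frac{4c}{nm}+O(k^{-3})\,,\qquad c:=\Lambda\big(\pi(|w|^2),\pi(|w'|^2)\big)\,.
$$

\smallskip\noindent
{\em The terms with $C$.}
Since $a_0$ is independent of $z$,
$$
C[y,y',y']=\sum_\pm d_z^2a_1^\pm[y',y']\,D_\pm^{-1}y+2\sum_\pm d_z^2a_1^\pm[y,y']\,D_\pm^{-1}y'
+d_z^3\mathcal R_1[y,y',y']\,,
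$$
where the coefficients stay in a bounded subset of $C^\infty$. The last term is bounded in $H^2$, so its
$\Lambda$-product with $Ay$ is $O(k^{-3})$. The two sums are $O(k^{-3})$ in $H^{-2}$, so in their
$\Lambda$-products with $Ay$ we may replace $A$ by $A_0$. The second sum then contributes $O(k^{-3})$ by
integration by parts, because $|m\pm n|\geq k$. To the first we apply \eqref{packets} and find
$$
\Lambda(Ay,C[y,y',y'])=\frac{\nu(m)}{n^2}+O(k^{-3})\,,\qquad
\nu(m):=-2\,{\rm Im}\big\la\overline{g_\infty}\,|w|^2,\,d_z^2a_1[y',y']\big\ra\,.
$$
Note that $\nu(m)$ does not depend on $n$. In the same way,
$\Lambda(Ay',C[y',y,y])=\nu'(n)/m^2+O(k^{-3})$ with $\nu'(n)$ independent of $m$.

\smallskip\noindent
{\em Conclusion.}
Multiplied by $n^2m^2$, identity \eqref{quartic} becomes
$$
4c\,nm+m^2\nu(m)-n^2\nu'(n)=O(k)\,.
$$
The alternating sum over the four pairs $(n,m)$ eliminates $\nu$ and $\nu'$ and leaves $4ck^2=O(k)$. So $c=0$
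for all $w,w'$. The functions $|w|^2$ span the real trigonometric polynomials, which $\pi$ maps onto
$\mathcal T$. Hence $\Lambda$ vanishes on $\mathcal T$, a contradiction. \hfill$\square$

\end{document}
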